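# Tight stretch bounds for reconfiguring densely packed disks

Claude

*Autonomous unpublished manuscript*

**Abstract.** Suppose $N$ labeled disks of diameter 1 must move in parallel, at speed at most 1, to targets at distance at most $d$, where $d\ge1$. Demaine, Fekete, Keldenich, Meijer and Scheffer showed that the worst-case ratio of the required time to $d$ lies between $\Omega(N^{1/4})$ and $O(\sqrt N)$. They conjectured that the upper bound is tight, and asked how much separation between the disks makes the ratio bounded. We disprove the conjecture and answer the question. If the centers are at least $1+\varepsilon$ apart at the start and at the target, with $0\le\varepsilon\le1$, then the worst-case ratio is $\Theta(\min\{1/\varepsilon,N^{1/4}\})$.

## 1. Introduction

A family $P=(p_1,\dots,p_N)$ of points in the plane is *$s$-separated* if $|p_i-p_j|\ge s$ for $i\ne j$. A *packing* is a 1-separated family, viewed as the centers of disks of diameter 1. A *motion* is a family of 1-Lipschitz trajectories that forms a packing at every time.

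An instance consists of a start packing $P$ and a target packing $Q$. Its *displacement* is $d=\max_i|p_i-q_i|$. Its *makespan* is the infimum of the durations of motions from $P$ to $Q$. Its *stretch* is the makespan divided by $d$.

### Previous results

Demaine, Fekete, Keldenich, Meijer and Scheffer [3] proved the following, rescaled here to diameter 1.

- Every instance has makespan $O(d+\sqrt N)$, and hence stretch $O(\sqrt N)$ when $d=\Omega(1)$.
- Some instances have stretch $\Omega(N^{1/4})$.
- If $P$ and $Q$ are 2-separated, the stretch is $O(1)$.

Chinta, Han and Yu [2] obtained constant-factor optimal makespan for separation greater than $4/3$, even inside a rectangular room. This corresponds to a density of about 51%.

The conclusion of [3] states:

> We believe that the upper bound of $O(\sqrt N)$ on the worst-case stretch factor for dense arrangements is tight. What is the critical separability of disks for which constant stretch can be achieved? How does the stretch factor increase as a function of $N$ below this threshold?

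To my knowledge, these bounds have not been improved. Later work treats other settings, such as grid domains [6], few robots [7], and unlabeled disks [5].

### New results

**Theorem 1.** Every instance with $N$ disks and displacement at most $d$, where $d\ge1$, has makespan $O(d+\sqrt d\,N^{1/4})$.

**Theorem 2.** Let $0<\varepsilon\le1$ and $d\ge1$. Every $(1+\varepsilon)$-separated instance with displacement at most $d$ has makespan $O(d/\varepsilon)$. The centers can be kept inside any given rectangle that contains $P$ and $Q$ and has both sides at least $C/\varepsilon^2$, where $C$ is an absolute constant.

**Theorem 3.** Uniformly for $N\ge1$ and $0\le\varepsilon\le1$, the worst-case stretch of $(1+\varepsilon)$-separated instances with $N$ disks and $d\ge1$ is
$$\Theta\big(\min\{1/\varepsilon,\;N^{1/4}\}\big).$$

Thus the conjecture is false, and the critical separation is exactly one diameter. Constant stretch is possible at densities arbitrarily close to the optimal packing density $\pi/\sqrt{12}\approx90.7\%$. Theorem 1 improves the bound $O(d+\sqrt N)$ whenever $d=o(\sqrt N)$. Section 9 extends constant stretch to every dimension and discusses $d<1$.

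### Method

We adapt the scaffold method that Fekete, Keldenich, Kosfeld, Rieck and Scheffer [4] developed for connected motion of unlabeled robots on a grid. They build a temporary scaffold along the boundaries of a tiling and exchange robots between neighboring tiles. They then solve all tiles independently and dismantle the scaffold.

Their scaffold consists of robots and provides connectivity. Ours consists of empty corridors of width $\Theta(d)$ and provides room to move. Opening $K$ corridors in each direction takes time $O(Kd)$. The main work is to show that a tile with $n$ disks, whatever its shape, can be solved in time $O(d+\sqrt n)$ using only the corridor around it. Balancing $Kd$ against $\sqrt{N/K^2}$ gives Theorem 1.

All motions constructed below are explicit and piecewise linear. Constants are not optimized.

## 2. Conventions and tools

The location of a disk always means the location of its center. We write $e_1,e_2$ for the coordinate vectors. A *box* is a closed axis-parallel rectangle with both sides at least 4, and $B^{+r}$ is the box $B$ enlarged by $r$ on every side. In Sections 3–7, $d\ge2$ denotes an upper bound on the displacement. Every lemma also holds with the axes exchanged.

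Motions can be reversed. Motions of different sets of disks can run simultaneously if they stay in regions at distance at least 1.

**Slides.** Suppose two packings differ only in their $y$-coordinates. Suppose also that no two disks at horizontal distance less than 1 strictly reverse their vertical order. Then linear interpolation is collision-free, because the vertical distance of each such pair stays between its initial and final values. We call this motion a *slide*. Its duration is the largest displacement. In particular, adding a nondecreasing function of $y$ to all $y$-coordinates produces a packing and is a slide.

We use four known results.

**(A) Routing by matchings [1].** Every permutation of the vertices of an $a\times b$ grid graph is a product of $O(a+b)$ steps, each of which swaps the endpoints of the edges of a matching. The analogous bound holds in every fixed dimension.

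**(B) The Hardy–Littlewood maximal inequality [9, Theorem 7.4].** Given $k$ real numbers, call $y_0$ *good* if, for every $r>0$, at most $r/2$ of them lie in $[y_0-r,y_0+r]$. The values that are not good form a set of measure at most $12k$.

**(C) Kőnig's theorem.** A bipartite multigraph of maximum degree at most $M$ has a proper edge coloring with $M$ colors.

**(D) Constant stretch on grids [3].** Consider two injective placements of labeled robots on a rectangular grid with at least three rows and columns. If each robot's two positions are at grid distance at most $r$, the placements are joined by a sequence of $O(r)$ injective placements in which each robot moves by at most one edge per step.

Results (C) and (D) are used only for the statement about rectangles in Theorem 2.

## 3. Melting and sweeping

Call a packing a *gas* if any two of its centers differ by at least 10 in some coordinate. Constant stretch for gases is essentially known [3]. We need a version that stays inside a given box.

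**Lemma 4.** Two gases in a box $B$ with displacement at most $d$ are joined by a motion in $B$ of duration $O(d)$.

*Proof.* Put the lower left corner of $B$ at the origin. A *site* is a point of $B$ with odd integer coordinates at distance at least $1/2$ from the boundary. The sites form a rectangular grid with edges of length 2.

Move each start position linearly to a site in $(1,1)+4\mathbb Z^2$, and each target position to a site in $(3,3)+4\mathbb Z^2$. This can be done changing each coordinate by less than $4.5$, so there are no collisions.

The transpositions exchanging the start and target sites of each disk are disjoint. The two sites of each transposition differ by at most $r$ grid steps in each coordinate, for some integer $r=O(d)$. Consider the four tilings of the grid by $2r\times2r$ blocks with offsets in $\{0,r\}^2$. Every transposition lies within a block of one of these tilings; assign it to that tiling. For each tiling in turn, apply (A) in all blocks at once to perform exactly the assigned transpositions. This takes $O(d)$ matching steps.

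A matching step takes time 3. The disks on each edge step sideways by $1/2$ in opposite directions, move along the edge, and step back. Every disk stays within $1/2$ of its edge or site. Disjoint edges and sites are at least 2 apart, so no collision occurs. ∎

The next lemma turns a packing into a gas using extra room in one direction only. Set $\kappa=1500$.

**Lemma 5 (melting).** Let $I$ be an interval of length at least 4, and let $h\ge1$. Two packings in $I\times[0,h]$ with displacement at most $d$ are joined by a motion in $I\times[0,\kappa h]$ of duration $O(h+d)$.

*Proof.* We turn each packing into a gas within $I\times[0,\kappa h]$ in time $O(h)$. The two gases have displacement $O(h+d)$, so Lemma 4 finishes the proof.

Row $j$ consists of the disks with height in $[j/4,(j+1)/4)$. By a slide, move the base of row $j$ to height $300j$. From now on row $j$ stays in the height range $[300j,300j+290]$. Hence the rows are independent, and all heights are at most $\kappa h$.

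Fix a row and number its disks $1,\dots,k$ from left to right. *Bond* $i$ joins disks $i$ and $i+1$. Let $a_i$ and $b_i$ be its horizontal and vertical lengths, and define its *deficit* as $\delta_i=\max\{0,1-a_i\}$. Since $a_i^2+b_i^2\ge1$,
$$\delta_i\le b_i^2<1/16.$$
By a slide, double all heights measured from the base of the row. The disks of bond $i$ now remain disjoint as long as their horizontal distance is at least $1-2\delta_i$, because
$$(1-2\delta_i)^2+4b_i^2\ge1-4\delta_i+4b_i^2\ge1.$$

For every even $i<k$, move disk $i$ horizontally by $\min\{\delta_{i-1},\delta_i\}$, in the direction that lengthens the adjacent bond with smaller deficit. Each bond is affected by at most one move, so bond $i$ keeps horizontal length at least $1-2\delta_i>7/8$. Hence neither consecutive nor nonconsecutive disks collide, and all disks stay over $I$.

Now each pair of bonds $(1,2),(3,4),\dots$ contains a bond of horizontal length at least 1. Cut the row at all such bonds. Any three consecutive bonds contain one of these pairs, so each resulting group has at most three disks.

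Number the groups from left to right. Within each group, give the disks ranks in $\{0,1,2\}$ in order of height. Move the disk of rank $t$ in group $g$ to height $30(g\bmod 10)+10t$ above the base. Two disks that receive the same height are separated by at least ten cut bonds, so the result is a gas. The move is a slide, since different groups are at horizontal distance at least 1. ∎

By moving one corridor through a box, we can make the extra room independent of the height of the box.

**Lemma 6 (sweeping).** Two packings $P,Q$ with displacement at most $d$, in a box $B$ of height $h$, are joined by a motion in $B^{+5\kappa d}$ of duration $O(h+d)$.

*Proof.* Write $B=I\times[0,h]$ and $H=5\kappa d$. Layer $j$ consists of the disks whose start height lies in $[jd,(j+1)d)$. Their target heights lie in $[(j-1)d,(j+2)d)$.

In *state $j$*, the disks of layers below $j$ are at their targets, and we call them *finished*. Every other disk $i$ is at $p_i+He_2$. A translation reaches state 0.

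To pass from state $j$ to state $j+1$, put $c=(j-1)d$. Let $X$ consist of layer $j$ and the finished disks of height at least $c$. All targets of $X$ have heights in $[c,c+3d)$, and all finished disks have heights below $c+2d$.

1. Raise the finished disks of $X$ by 1, and lower layer $j$ to the positions $p_i+3de_2$. This is a slide. The set $X$ now has heights in $[c+1,c+1+5d]$.
2. Apply Lemma 5 in this strip to move every $i\in X$ to $q_i+e_2$. This uses only heights in $[c+1,c+1+H]$. Every other disk has height less than $c$ or at least $c+2d+H$, so there is no collision.
3. Lower $X$ by 1. This is a slide, and it reaches state $j+1$.

There are at most $h/d+1$ layers, and each takes time $O(d)$. ∎

## 4. The scaffold

Fix *cuts* $c_1<\dots<c_k$, with consecutive cuts at least $2d$ apart, and a width $W\ge12\kappa d$. Put $\alpha(x)=\#\{j:c_j\le x\}$. *Opening* a packing means applying
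$$q\mapsto q+W\alpha(x(q))\,e_1.$$
This is a slide of duration at most $kW$. It creates the empty *corridors* $c_j+(j-1)W\le x<c_j+jW$.

The start and target of a disk may lie on different sides of a cut. The next lemma moves such disks across the corridors. It plays the role of the refilling step in [4].

**Lemma 7 (transfer).** Let $Q$ be a packing and let $|\xi_i-x(q_i)|\le d$ for all $i$. Then
$$Q^\xi=\big(q_i+W\alpha(\xi_i)e_1\big)_i$$
is a packing, and it can be reached from the opened $Q$ in time $O(W)$. Every disk that moves stays within distance $d$ of a corridor. All heights stay in any prescribed interval of length at least 4 that contains the heights of $Q$.

*Proof.* Two disks with equal values of $\alpha(\xi)$ keep their relative position. Two disks with different values end at horizontal distance at least $W-2d$. Hence $Q^\xi$ is a packing.

Call disk $i$ *near cut $j$* if $x(q_i)\in[c_j-d,c_j+d)$. In that case $\alpha(\xi_i)\in\{j-1,j\}$. A disk near no cut has $\alpha(\xi_i)=\alpha(x(q_i))$.

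Obtain a packing $M$ from $Q$ by shifting the disks near cut $j$ to the right by $(j-\frac12)W$, and every other disk by $W\alpha(x(q_i))$. It suffices to move $M$ to $Q^\xi$, because the opened $Q$ is the special case $\xi_i=x(q_i)$.

Measure $x$ from the middle of corridor $j$. In $M$, the disks near cut $j$ lie in $[-d,d)$, and the *zone* $[-W/2-d,W/2+d)$ contains no other disk. The zones of different cuts are disjoint.

Use Lemma 5, with the axes exchanged, in the strip $|x|\le3d$. Move the disks with $\alpha(\xi_i)=j-1$ left by $2d$, and those with $\alpha(\xi_i)=j$ right by $2d$. The destination is a packing. The motion stays in $|x|\le6\kappa d\le W/2$, so all cuts can be treated simultaneously.

Finally, move the two groups outward by a further $W/2-2d$ each. No pair reverses its horizontal order, so this is a slide. It ends at $Q^\xi$. ∎

## 5. Proof of Theorem 2

When the disks are separated, each tile can create its own corridors by contracting.

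**Proposition 8.** Let $0<\varepsilon\le1$. Let $P,Q$ be $(1+\varepsilon)$-separated, with displacement at most $d$, in a box $R$ whose sides are at least $\ell=24\kappa d/\varepsilon$. Then they are joined by a motion in $R$ of duration $O(d/\varepsilon)$.

*Proof.* Partition $R$ into congruent tiles with sides $\ell_1,\ell_2\in[\ell,2\ell]$. Let $z(p)$ be the center of the tile containing $p$, and put $\lambda=1/(1+\varepsilon)$.

Contract each of $P$ and $Q$ by
$$p\mapsto(1-t)p+tz(p),\qquad 0\le t\le1-\lambda.$$
Each coordinate of $z$ is a nondecreasing function of the corresponding coordinate of $p$. So every coordinate difference keeps at least $\lambda$ times its original absolute value, and there are no collisions. The contraction takes time $O(\varepsilon\ell)=O(d)$.

The contracted $Q$ is a translate $Q_0$ of the packing $\lambda Q$, opened in both directions along the scaled tile boundaries. The corridor widths are
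$$W_k=(1-\lambda)\ell_k\in[12\kappa d,\,48\kappa d].$$
Apply Lemma 7 twice, taking for $\xi_i$ the coordinates of $p_i$, scaled and translated in the same way. The first application is to $Q_0$ with its vertical shifts already made, and it corrects the horizontal shifts. The second is to $Q_0$ with the corrected horizontal shifts, which is a packing by Lemma 7, and it corrects the vertical shifts. In time $O(d)$, and within $R$, we reach the positions
$$\lambda q_i+(1-\lambda)z(p_i).$$

It remains to join these positions to $\lambda p_i+(1-\lambda)z(p_i)$. For the disks starting in a given tile, both positions lie in the contracted tile enlarged by $d$. The contracted tile is at distance at least $6\kappa d$ from the boundary of the original tile. Hence Lemma 6 can run in all tiles simultaneously, in time $O(\ell)$. ∎

Taking $R$ large proves Theorem 2 in the plane.

Now let $R$ have sides at least $C/\varepsilon^2$, with $C$ sufficiently large, and put $L=8/\varepsilon$. If $d\le3L$, Proposition 8 applies directly, so assume $d>3L$. By Proposition 8, any two $(1+\varepsilon/2)$-separated packings in $R$ with displacement at most $3L$ are joined within $R$ in time $O(L/\varepsilon)$. Call such a motion a *hop*.

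Partition $R$ into congruent tiles with sides in $[L,2L]$. Take a largest $(1+\varepsilon)$-separated subset of a closed tile, and number its points $1,\dots,M$. Contract it about the center of the tile by the factor $(1+\varepsilon/2)/(1+\varepsilon)\le1-\varepsilon/4$. It now lies at distance at least 1 from the tile boundary. Copying it to every tile gives a $(1+\varepsilon/2)$-separated set of sites.

Every tile contains at most $M$ starts and at most $M$ targets. By (C), we can color the disks with $M$ colors so that disks of the same color have distinct start tiles and distinct target tiles.

One hop puts each disk of color $s$ on site $s$ of its start tile. Apply (D) to each color on the grid of tiles, keeping color $s$ on sites numbered $s$. One step of all these schedules together is a single hop. After $O(d/L)$ hops every disk is in its target tile, and a final hop reaches $Q$. The total time is $O(d/L)\cdot O(L/\varepsilon)=O(d/\varepsilon)$. ∎

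## 6. Boxes containing few disks

Sweeping is too slow when both sides of a box are much longer than the square root of the number of disks. We show that the packing can then be turned into a gas using only a margin of constant width.

Fix an integer $w\ge4$ and put $\mu(w)=\kappa(4w+1)$. A *lane* of a box $B$ is the part of $B$ with $c-w/2\le x<c+w/2$, where this interval lies in the horizontal range of $B$. Its *axis* is the line $x=c$. A height $y_0$ is *good for the lane* if it is good, in the sense of (B), for the heights of the disks in the lane.

**Lemma 9 (clearing).** Consider a packing in $B$ and some disjoint lanes of width $w$. Suppose a height $y_0$ in the vertical range of $B$ is good for each lane. Let $k$ be the number of integers $j$ for which some lane contains a disk with $j\le|y-y_0|<j+1$.

Then there is a motion in $B^{+\mu(w)}$, of duration $O(wk)$, after which the disks of each lane lie on its axis inside $B$. All other disks end at their original positions.

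*Proof.* Take $y_0=0$. No lane contains a disk with $|y|<2$. We treat the lane disks of positive height, leaving them at heights at least 1. Those of negative height are then treated symmetrically.

In one lane, let the positive heights be $y_1\le y_2\le\cdots$. Goodness gives $y_i\ge2i$.

Process the rows $[j,j+1)$ that contain lane disks from bottom to top, in all lanes at once. Before row $j$ is processed, we maintain the following invariant in each lane. The disks $1,\dots,u$ of original height in $(0,j)$ are on the axis, at integer heights
$$1\le z_1<\dots<z_u\le j-1,$$
and the later disks are at their original positions.

Suppose row $j$ contains disks $u+1,\dots,v$ of this lane, with $v>u$. Dividing this part of the lane into squares of side $1/2$ shows that $v-u\le4w$. Also $2v\le y_v<j+1$, so $j\ge2v$. Define
$$z_i'=\begin{cases}\min\{z_i,\;j-1-(v-i)\},& i\le u,\\ j-1-(v-i),& u<i\le v.\end{cases}$$
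These are strictly increasing integers in $[1,j-1]$. For $i\le u$ we have $z_i\le j-1-(u-i)$, and therefore $0\le z_i-z_i'\le4w$.

The part of the axis with heights in $[1,j-1]$ is at distance at least 1 from every disk other than $1,\dots,u$. So we can slide these $u$ disks to their new heights, in time at most $4w$. For the same reason, placing disks $u+1,\dots,v$ on the axis at heights $z_i'$ gives a packing.

This last change, made in all lanes together, affects only disks that start and end in the strip $j-4w\le y\le j+1$. Its displacement is $O(w)$. To perform it, lower everything below the strip by 1 and raise everything above it by $\mu(w)$. Apply Lemma 5 to all disks in the strip. Then slide the disks above and below back.

This restores the invariant in time $O(w)$, within $B^{+\mu(w)}$. ∎

**Lemma 10.** Let $m\ge1$ be an integer, and let $B$ have width $a\ge44m$ and height $b\ge12m$. Any packing of at most $m^2$ disks in $B$ can be moved to a gas in $B$ in time $O(b)$, within $B^{+\mu(22)}$.

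*Proof.* Write $B=[0,a]\times[0,b]$ and take $2m$ disjoint lanes of width 22. By (B), the measures of their sets of bad heights sum to at most $12m^2\le mb$. So some $y_0\in[0,b]$ is good for at least $m$ lanes. Clear exactly $m$ of them by Lemma 9, in time $O(b)$.

To the right of each of the $m$ axes there is now an empty open strip of width 11. Shift every disk left by 10 times the number of these strips to its left. Each strip keeps width 1, so this is a slide. Afterwards all disks satisfy $0\le x\le a-10m$.

We finish with the slicing idea behind the $O(\sqrt N)$ bound of [3]. Sort the disks by $x$ and split them into at most $m$ consecutive groups of at most $m$ disks. Slide group $g=0,1,\dots$ right by $10g$. Different groups are now at horizontal distance at least 10. Within each group, slide the disks to heights $0,10,20,\dots$, preserving their vertical order. The result is a gas in $B$. ∎

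Fix the absolute constant $w_0=4\mu(22)+20$.

**Lemma 11.** Let $m\ge1$ be an integer, and let both sides of $B$ be at least $3w_0m$. Any packing of at most $m^2$ disks in $B$ can be moved to a gas in $B$ in time $O(m)$, within $B^{+\mu(w_0)}$.

*Proof.* We cut $B$ along lanes containing few disks, as in the shifting technique [8].

Divide the vertical range of $B$ into intervals with lengths in $[3w_0m,6w_0m]$. The middle third of each interval contains $m$ disjoint horizontal lanes of width $w_0$. Choose the one with the fewest disks. Together, the chosen lanes contain at most $m^2/m=m$ disks.

By (B), the values $x_0$ that are bad for some chosen lane have measure at most $12m$. This is less than the width of $B$. So Lemma 9, with the axes exchanged, clears all chosen lanes. Its parameter $k$ is at most $m$, so this takes time $O(m)$.

Remove from $B$ the empty open strip of height $w_0/2$ above each axis. The remaining boxes contain all the disks. Their heights lie in $[w_0m,12w_0m]$, and their mutual distances are at least $w_0/2=2\mu(22)+10$. Apply Lemma 10 to all of them simultaneously. This takes time $O(m)$, and the union of the resulting gases is a gas. ∎

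Put $\gamma=\mu(w_0)$, and note that $\gamma\ge6\kappa$.

**Proposition 12.** Two packings of $n$ disks with displacement at most $d$, in an $a\times b$ box $B$, are joined by a motion in $B^{+\gamma d}$ of duration
$$O\big(d+\min\{a,b,\sqrt n\}\big).$$

*Proof.* Let $m=\lceil\sqrt n\rceil$. If $\min\{a,b\}<3w_0m$, apply Lemma 6 in the shorter direction. Otherwise, turn both packings into gases in $B$ by Lemma 11. This takes time $O(m)$, so the gases have displacement $O(d+m)$. Join them by Lemma 4. ∎

## 7. Proof of Theorem 1

Put
$$K=\big\lceil N^{1/4}/\sqrt d\,\big\rceil,\qquad W=(2\gamma+3)d.$$

**Choosing cuts.** Given $n$ real numbers, there are at most $2K$ cuts in $2d\mathbb Z$ such that each resulting interval either has length $2d$ or contains at most $n/K$ of the numbers. To find them, scan the intervals $[2dj,2d(j+1))$ from left to right, keeping a running count. Whenever the count exceeds $n/K$, cut at both ends of the current interval and reset the count. This happens fewer than $K$ times.

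**Vertical corridors.** Choose such cuts for the $x$-coordinates of $P$, and let $\alpha_i=\alpha(x(p_i))$. Open both $P$ and $Q$ with width $W$. Then apply Lemma 7 to $Q$ with $\xi_i=x(p_i)$. In time $O(Kd)$, the two packings become
$$(p_i+W\alpha_ie_1)_i\qquad\text{and}\qquad(q_i+W\alpha_ie_1)_i.$$
Their displacement is still at most $d$.

A *slab* is the set of disks with a given value of $\alpha_i$. For each slab, take the smallest interval containing the $x$-coordinates of its shifted starts, and enlarge it by $d$ at both ends. This interval also contains the $x$-coordinates of its shifted targets. The intervals of different slabs are at distance at least $W-2d$. Each slab either has at most $N/K$ disks or has an interval of length at most $4d$.

**Horizontal corridors.** Repeat the construction within each slab, using the $y$-coordinates of its starts. By Lemma 7, the $x$-coordinates stay in the interval of the slab. So all slabs can be treated simultaneously, in time $O(Kd)$.

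The disks are now partitioned into *cells*. The shifted starts and targets of each cell lie in one box, and different boxes are at $\ell_\infty$-distance at least $W-2d\ge2\gamma d+1$. Each box either has a side of length at most $4d$ or holds at most $N/K^2$ disks.

**Solving the cells.** By Proposition 12, all cells can be solved simultaneously in time $O(d+\sqrt N/K)$.

The complete motion builds the scaffold from $P$, solves the cells, and then reverses the scaffold construction made from $Q$. Its duration is
$$O\big(Kd+\sqrt N/K\big)=O\big(d+\sqrt d\,N^{1/4}\big).\qquad∎$$

## 8. Proof of Theorem 3

The upper bound follows from Theorems 1 and 2. For $\varepsilon=0$ the lower bound is due to [3]. We extend their area argument to all $\varepsilon$, using the classical computation behind Thue's circle packing theorem.

**Lemma 13.** Let $\rho=1/\sqrt3$. Suppose a packing of $n$ points has $\beta$ pairs at distance in $[1.05,1.15]$. Then the union of the open disks of radius $\rho$ around the points has area at least $\frac{\sqrt3}2n+c\beta$, where $c>0$ is an absolute constant.

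*Proof.* No point lies in three of these disks. Otherwise two of the three centers would subtend an angle of at most $120^\circ$ at that point, and their distance would be less than $\sqrt3\rho=1$. The area therefore equals
$$n\pi\rho^2-\sum_{i<j}g(|p_i-p_j|),$$
where $g(r)$ is the area of the intersection of two such disks at distance $r$. The function $g$ is strictly decreasing on $[0,2\rho]$ and vanishes afterwards. Note that $1.15<2\rho<\sqrt2$.

Join the pairs at distance less than $2\rho$ by segments. Two crossing segments would be the diagonals of a convex quadrilateral with all sides at least 1. Such a quadrilateral has an angle of at least $90^\circ$, and hence a diagonal of length at least $\sqrt2$. So the graph is planar and has at most $3n$ edges.

The area is thus at least
$$n\big(\pi\rho^2-3g(1)\big)+\beta\big(g(1)-g(1.05)\big).$$
Finally, $\pi\rho^2-3g(1)$ is the area of a disk of radius $\rho$ with six $60^\circ$ caps removed. This is a regular hexagon of area $\sqrt3/2$. ∎

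Stretch is always at least 1, so we may assume $N\ge16$ and $\varepsilon\le0.05$. Let $s=1+\varepsilon$, and let $k$ be the largest even integer with $k^2\le N$. Place disks at the points
$$v_{i,j}=s\big(i+j/2,\;j\sqrt3/2\big),\qquad 0\le i,j<k.$$
The target exchanges $v_{2i,j}$ and $v_{2i+1,j}$ for all $i,j$, so $d=s$. The remaining $N-k^2$ disks are placed far apart, with targets equal to their starts, and we ignore them.

Consider any motion solving this instance, of duration $T\ge1$. Let $\beta(t)$ be the number of pairs at distance in $[1.05,1.15]$ at time $t$.

The disks starting at $v_{2i+1,j}$ and $v_{2i+2,j}$ begin at distance $s$ and end at distance $3s$. Their distance is 2-Lipschitz, so it spends time at least $1/20$ in $[1.05,1.15]$. There are $k(k/2-1)\ge k^2/4$ such pairs, and hence
$$\int_0^T\beta(t)\,dt\ge k^2/80.$$

The starts lie in a rhombus of area $\frac{\sqrt3}2k^2s^2$ and perimeter $4ks$. At every time, the union in Lemma 13 lies within distance $T+\rho\le2T$ of this rhombus. Therefore
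$$c\,\beta(t)\le\tfrac{\sqrt3}2k^2(s^2-1)+8ksT+4\pi T^2.$$
Integrating gives $k^2=O(\varepsilon k^2T+kT^2+T^3)$. It follows that
$$T=\Omega\big(\min\{1/\varepsilon,\;k^{1/2},\;k^{2/3}\}\big)=\Omega\big(\min\{1/\varepsilon,\;N^{1/4}\}\big).\qquad∎$$

## 9. Extensions and limits

### Higher dimensions

**Theorem 14.** Fix $\nu\ge3$, and let $0<\varepsilon\le1$ and $d\ge1$. Every $(1+\varepsilon)$-separated instance of balls of diameter 1 in $\mathbb R^\nu$ with displacement at most $d$ has makespan $O_\nu(d/\varepsilon^2)$.

*Proof.* Lemma 4 holds in $\mathbb R^\nu$ with $2^\nu$ tilings. The only planar step leading to Proposition 8 is the treatment of a row in Lemma 5. We replace it for $(1+\eta)$-separated packings, where $\eta=\varepsilon/2$.

Use slices of thickness $\sqrt\eta$ in place of rows. Within a slice, the horizontal projections of the centers have squared distances at least $(1+\eta)^2-\eta\ge1$. So these balls can move vertically without colliding with each other.

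Color each slice greedily with $\chi=O_\nu(1)$ colors, so that projections of the same color differ by at least 10 in some coordinate. Slide the base of slice $j$ to height $10\chi j$. Then move its color $t\in\{0,\dots,\chi-1\}$ to height $10\chi j+10t$. This gives Lemma 5 with $\kappa=O_\nu(\varepsilon^{-1/2})$ and duration $O_\nu(\kappa h+d)$.

If the inputs of Lemmas 6 and 7 are $(1+\eta)$-separated, then so is $Q^\xi$, and so is every packing to which their proofs apply Lemma 5. Indeed, each consists of translated parts of the inputs at mutual distance at least $d$, and we may assume $d\ge2$. Both lemmas therefore hold, with the duration in Lemma 6 multiplied by $\kappa$.

In Proposition 8, take $\lambda=(1+\eta)/(1+\varepsilon)$ and $\ell=48\kappa d/\varepsilon$, and transfer once in each coordinate. The total time is $O_\nu(\kappa\ell)=O_\nu(d/\varepsilon^2)$. ∎

### Displacements below one diameter

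For vectors $u,v$ and $0\le t\le1$,
$$|(1-t)u+tv|^2=(1-t)|u|^2+t|v|^2-t(1-t)|u-v|^2.$$
So linear interpolation between $s$-separated packings keeps all squared distances at least $s^2-d^2$. For $s=1+\varepsilon$ it is collision-free whenever $d\le\sqrt{2\varepsilon}$. Together with Theorems 2 and 14, this shows that every fixed $\varepsilon>0$ gives bounded stretch for all $d>0$, in every fixed dimension at least 2.

For $\varepsilon=0$, our stretch bound requires $d=\Omega(1)$, as does the $O(\sqrt N)$ bound that follows from [3]. For dense arrangements, meaning those of diameter $O(\sqrt N)$, the conjectured order $\sqrt N$ fails even without this restriction. If $d\le1/2$, dilate both packings by $1+d^2$ about one start position and interpolate linearly. This is collision-free, since $(1+d^2)^2(1-d^2)\ge1$, and it has stretch $O(1+d\sqrt N)$. Theorem 1 gives stretch $O(N^{1/4}/d)$ for $d\le1$. The smaller of the two bounds is $O(N^{3/8})$.

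Two refinements remain open: the exact worst-case stretch when $d=o(1)$, and whether the factor $\sqrt d$ in Theorem 1 is optimal for growing $d$.
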